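# Optimal Logarithmic Regret Bounds for Constrained Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal instance-dependent regret for learning an average-reward Markov decision process is known to be $K\ln T$, with an explicit constant $K$. When the learner must also keep several cumulative costs within budgets, the best known bounds on regret and constraint violation are of order $\sqrt T$. We determine the optimal regret for every communicating constrained process whose Lagrange multiplier is unique, which is the case for almost every feasible budget vector. One algorithm achieves regret $(K(M)+o(1))\ln T$, while its realized costs meet every budget with probability tending to one. The constant $K(M)$ is the cost of exploring the Lagrangian process, and no consistent algorithm improves on it. A polynomial-time variant has regret $O(\ln T)$. If the multiplier is not unique and the costs are noisy, a loss of order $\sqrt T$ is unavoidable even when the model is known.

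## 1. Introduction.

### 1.1. Motivation.

Constrained Markov decision processes (CMDPs) model a controller who maximizes a long-run reward while keeping costs, such as energy, money or risk, within budgets [1]. When the model is unknown and there are no resets, the controller must learn it along a single trajectory.

Without constraints, this problem is well understood. The worst-case regret is of order $\sqrt T$ [13]. On a fixed communicating instance, the optimal regret is $K\ln T$ for a known constant $K$ [2, 3]. With constraints, only the worst-case theory is available. The strongest guarantees bound regret and violation by $\tilde O(\sqrt T)$ [6, 21], and, to our knowledge, no logarithmic bound is known for the average-reward problem.

There are two obstacles. First, the cumulative cost of a stationary policy typically fluctuates by $\sqrt T$, so even an optimal policy may overspend by that amount. Second, an optimal solution may divide its time among recurrent classes that are costly to travel between, so these fluctuations cannot be corrected at every step.

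We show that the achievable rate is governed by the Lagrange multiplier of the constraints:

- **Case 1, where the multiplier is unique.** The optimal regret is $(K(M)+o(1))\ln T$. Meeting the budgets adds nothing to the leading term beyond the cost of exploring the Lagrangian process.
- **Case 2, where there are several multipliers.** Under a noise condition, no algorithm keeps both regret and violation below order $\sqrt T$.

### 1.2. Problem statement and contributions.

There are finite sets of states $\mathcal S$ and actions $\mathcal A$, and $\mathcal X=\mathcal S\times\mathcal A$ is the set of pairs. At time $t=1,\dots,T$, the learner plays a pair $x_t=(s_t,a_t)$. It observes an outcome $y_t=(s_{t+1},r_t,c_t)$, drawn from a law $P_{x_t}$ independently of the past.

The signal $(r_t,c_t)$ consists of a reward and $m\ge1$ costs, and lies in a finite set $\mathcal W\subset[0,1]\times[-1,1]^m$. Appendix A removes the finiteness. The per-step budgets have been subtracted from the costs, so the requirement is $C_T:=\sum_{t\le T}c_t\le0$.

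A *model* $M=(P_x)_{x\in\mathcal X}$ is a family of laws on $\mathcal Y=\mathcal S\times\mathcal W$. We write $r(x)$, $c(x)$ and $p_x$ for the mean reward, the mean cost and the law of the next state. The learner knows only $\mathcal S,\mathcal A,\mathcal W$ and $T$.

A vector $\nu\in\mathbb R_+^{\mathcal X}$ is an *invariant measure* if $\sum_a\nu(s,a)=\sum_x\nu(x)p_x(s)$ for all $s$. It is an *occupation measure* if its mass $|\nu|$ is one. The benchmark is
$$J=\max\{r(\mu):\ \mu\text{ is an occupation measure and }c(\mu)\le0\}.\tag{1}$$
No feasible stationary policy has a larger average reward. We measure performance by
$$\mathrm{Reg}_T=TJ-\mathbb E\sum_{t=1}^Tr_t,\qquad \mathrm{Viol}_T=\mathbb E\,\|(C_T)_+\|_1 .$$
The positive part is inside the expectation, so a deficit on one run cannot be offset by a surplus on another.

**Assumption 1.** The program (1) is feasible, and $M$ is communicating: every state can be reached from every other under some policy.

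Let $f_\lambda(x)=r(x)-\lambda\cdot c(x)$, and let $g(\lambda)$ be the maximum of $f_\lambda(\mu)$ over occupation measures. By linear programming duality, $J=\min_{\lambda\ge0}g(\lambda)$. The minimizers are called *multipliers*.

**Assumption 2.** There is a unique multiplier $\lambda^*$.

A model that satisfies both assumptions is *regular*. The multipliers are the supergradients of the value of (1), which is a concave piecewise linear function of the budgets. Hence Assumption 2 holds for all feasible budgets outside finitely many hyperplanes. It allows several optimal policies, degenerate optimal bases and disconnected recurrent classes.

**Contributions.** On every regular model, our algorithm has $\mathrm{Reg}_T\le(K(M)+o(1))\ln T$ and $\mathrm{Viol}_T\to0$ (Theorem 1). The constant $K(M)$ is defined in (6), and it is optimal (Theorem 3). We do not claim that this algorithm is efficient, but a variant that only solves linear programs has regret $O(\ln T)$ with an explicit constant (Theorem 2). Assumption 2 cannot be dropped (Theorem 4). Nor can knowledge of the horizon, in contrast with the unconstrained problem (Proposition 1). Our bounds are asymptotic for a fixed model, and we have not optimized the lower-order terms.

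### 1.3. Literature review.

Instance-optimal regret goes back to Lai and Robbins [16] for bandits, and was extended to ergodic processes in [5, 12]. Boone and Maillard [3] found the lower bound for communicating processes, and Boone [2] attained it. Our constant has the form of theirs, applied to the Lagrangian reward.

For average-reward CMDPs, Singh, Gupta and Shroff [20] obtain $\tilde O(T^{2/3})$ bounds, and so does Cheung [8] for knapsack constraints. Chen, Jain and Luo [6] obtain $\tilde O(\sqrt T)$ for ergodic models, and for weakly communicating models by an inefficient algorithm. Following [22], Yu, Bae and Lee [21] reach $\tilde O(\sqrt T)$ efficiently. Existing instance-dependent results address other questions: Jiang and Ye [15] study the sample complexity of computing a policy, and Zuo et al. [23] study step-wise constraints.

More is known when there is a single state. Logarithmic bounds for bandits with knapsacks appear in [10, 17, 19], and exact constants for a single cost constraint in [4, 18]. Chen and Wang [7] identify the role of dual uniqueness in online linear programming.

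We borrow several techniques. Flajolet and Jaillet [10] offset past over- or under-consumption by perturbing the right-hand side of an optimal basis. Our steering step does this with recurrent classes and only $o(\ln T)$ corrections, and it is also related to re-solving [14]. They also exhibit the $\sqrt T$ loss of a degenerate bandit instance, which Theorem 4 extends. The scheme of estimating a model, verifying it by a likelihood ratio and then committing is that of Dong and Ma [9]. Oversampling all optimal pairs is the co-exploration of [2, 3].

**Organization.** Section 2 gives applications and Section 3 the algorithmic ideas. Sections 4 and 5 prove the upper bounds, and Section 6 the lower bounds. The appendices contain extensions and the deferred proofs.

**Notations.** Hats and primes denote quantities computed in the models $\hat M$, $M'$ and $M''$. We write $\mathrm{sp}(h)=\max h-\min h$ and $R_\lambda=1+2\|\lambda\|_1$. The entropy of a law is $\mathrm{Ent}$. We write $M\ll M'$ if $\operatorname{supp}P_x\subset\operatorname{supp}P'_x$ for all $x$. Throughout,
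$$L=\lceil\ln T\rceil,\qquad\varepsilon=1/\lceil L^{1/50}\rceil .$$
Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $M$. Statements involving $\varepsilon$ hold once $T$ exceeds a threshold that depends on $M$.

## 2. Applications.

**Wireless transmission.** A transmitter observes its buffer and its channel and chooses a power level. The reward is the number of packets delivered. The costs are the power used and the buffer length, each net of its allowance. Our results give logarithmic regret without knowledge of the arrival or channel statistics.

**Budgeted advertising and pricing.** A bid or a price may change the state of a market and also consume money or inventory. If $d_t$ is the consumption and $Tb$ the endowment, we take $c_t=d_t-b$. Appendix A covers the version in which play stops when a resource runs out.

## 3. Algorithmic ideas.

### 3.1. Preliminaries.

A *class* $v$ is a set of pairs that selects one action for each state in some subset of $\mathcal S$, such that this subset is closed and irreducible under the selected actions. Whether $v$ is a class depends only on the supports of $p_x$ for $x\in v$. Its stationary occupation measure is $\mu_v$, and we abbreviate $r(\mu_v)$ to $r(v)$, and similarly for $c$ and $f_\lambda$.

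The support of an occupation measure contains a class. Repeatedly subtracting the largest possible multiple of $\mu_v$ writes the measure as a mixture of at most $|\mathcal X|$ classes. In particular, $g(\lambda)=\max_vf_\lambda(v)$.

Let $D$ be one plus the diameter of the model. The diameter is the largest expected time needed to travel from one state to another under the best policy.

**Lemma 1.** *For every model and every $\lambda$, there is $h\in\mathbb R^{\mathcal S}$ such that*
$$\Delta(x):=g(\lambda)+h(s)-f_\lambda(x)-p_xh\ge0\qquad\text{for all }x=(s,a).\tag{2}$$
*If the model is communicating, every such $h$ has $\mathrm{sp}(h)\le(D-1)R_\lambda$, and every model $M'$ satisfies*
$$g'(\lambda)\le g(\lambda)+DR_\lambda\max_x\|P_x-P'_x\|_1.\tag{3}$$

*Proof.* The inequalities (2) are the dual constraints of the program defining $g(\lambda)$. They give $p_xh-h(s)\le R_\lambda$. Summing along a fastest route between two states bounds the span. The function $(s',r,c)\mapsto r-\lambda\cdot c+h(s')$ therefore has span at most $DR_\lambda$. So (2) holds in $M'$ up to the error in (3), and we average it against an occupation measure of $M'$. ∎

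If $\lambda$ is a multiplier, telescoping (2) gives, for every algorithm,
$$TJ-\sum_{t\le T}(r_t-\lambda\cdot c_t)=\sum_{t\le T}\Delta(x_t)-\Xi_T+h(s_{T+1})-h(s_1).\tag{4}$$
Here $\Xi$ is the martingale whose increments are the centered values of $r_t-\lambda\cdot c_t+h(s_{t+1})$.

We use two standard facts about Markov chains.

**Lemma 2.** *(a) If the transition probabilities of two irreducible chains on at most $|\mathcal S|$ states agree up to factors $e^{\pm\delta}$, their stationary laws agree up to factors $e^{\pm2|\mathcal S|\delta}$.*

*(b) Suppose that, under a stationary policy, some state $s_0$ is reached from every state in expected time at most $H$, where $H\ge1$. Let $F(x,y)\in[-1,1]$ have stationary mean $\bar F$. Then, from any initial state,*
$$\mathbb P\Big[\Big|\sum_{t\le n}F(x_t,y_t)-n\bar F\Big|>\zeta+4H\Big]\le2e^{-\zeta^2/(72nH^2)} .$$

*Proof.* (a) By the Markov chain tree theorem, each stationary probability is a ratio of two polynomials in the transition probabilities, with nonnegative coefficients and degree less than $|\mathcal S|$.

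(b) Let $\psi(s)$ be the expected sum of $F-\bar F$ from $s$ until $s_0$ is reached, so that $|\psi|\le2H$. The variables $F(x_t,y_t)-\bar F+\psi(s_{t+1})-\psi(s_t)$ are martingale differences bounded by $6H$. Apply Azuma's inequality. ∎

Now let $M$ be regular. A class is *tight* if $f_{\lambda^*}(v)=J$. Let $\mathcal X^*$ be the union of the tight classes.

**Lemma 3.** *For $\lambda=\lambda^*$, one can choose $h$ in (2) so that $\Delta(x)=0$ exactly when $x\in\mathcal X^*$. Moreover, there is $\rho>0$ such that*
$$\max_{v\text{ tight}}f_\lambda(v)\ge J+\rho\|\lambda-\lambda^*\|_\infty\qquad\text{for all }\lambda\ge0.\tag{5}$$

*Proof.* The union of the supports of the maximizers of $f_{\lambda^*}$ is $\mathcal X^*$, so the first claim is strict complementary slackness. The left-hand side of (5) equals $g(\lambda)$ near $\lambda^*$. It is $J$ plus a continuous, positively homogeneous function of $\lambda-\lambda^*$. By Assumption 2, this function is positive on nonzero feasible directions, and compactness gives $\rho$. ∎

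For a regular model, $h$ and $\Delta$ always refer to this choice. The *alternatives* to $M$ are the models that cannot be told apart from $M$ on $\mathcal X^*$ but have a larger Lagrangian gain:
$$\mathrm{Alt}(M)=\{M':\ M\ll M',\ P'_x=P_x\text{ for all }x\in\mathcal X^*,\ g'(\lambda^*)>J\}.$$
The optimal constant is
$$K(M)=\inf\Big\{\sum_x\nu(x)\Delta(x):\ \nu\text{ invariant for }M,\ \ \sum_x\nu(x)\,\mathrm{KL}(P_x\|P'_x)\ge1\ \ \forall M'\in\mathrm{Alt}(M)\Big\}.\tag{6}$$
By invariance, the objective equals $\sum_x\nu(x)(J-f_{\lambda^*}(x))$, so it does not depend on $h$. With a single state, (6) is the classical bandit constant for arms with rewards $r_t-\lambda^*\cdot c_t$.

The constant is finite. Indeed, an alternative must violate (2) at some $x\notin\mathcal X^*$, so $\|P_x-P'_x\|_1\ge\Delta(x)/(DR_{\lambda^*})$. By Pinsker's inequality, a large multiple of any positive invariant measure is feasible.

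### 3.2. Solution methodology.

Taking expectations in (4) gives
$$\mathrm{Reg}_T=\mathbb E\sum_{t\le T}\Delta(x_t)-\lambda^*\cdot\mathbb EC_T+O(1).\tag{7}$$
The learner should therefore stay in tight classes and finish with the priced budgets almost exactly spent. By (5), the tight classes suffice to move the cumulative cost in every direction required. Their costs need only be known roughly, because estimation errors can be corrected along with the noise. The algorithm first verifies a rough list of tight classes and then steers with them.

> **Algorithm: Verify-and-Steer**
>
> **Step-Estimate.** Play uniformly random actions for $\varepsilon^{-21}$ steps and form the empirical model $\hat M$. Try to compute a *plan* and an admissible *design* for $\hat M$.
>
> **Step-Verify.** If both were found, run the *test*. If it passes, go to Step-Steer.
>
> **Step-Retry.** Otherwise, play uniformly random actions for $L^2$ steps and recompute $\hat M$ from these steps alone. If a plan is found for it, go to Step-Steer. If not, run an arbitrary default algorithm until time $T$.
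>
> **Step-Steer.** Steer with the plan until time $T$.

The empirical law at an unvisited pair is arbitrary. The next section specifies the components.

## 4. A unique multiplier.

### Specification of the algorithm.

**Plans.** Let $U=\{\pm\varepsilon e_j:1\le j\le m\}$. A *plan* for $\hat M$ consists of a vector $\hat\lambda\in[0,1/\varepsilon]^m$ and occupation measures $(\mu^u)_{u\in U}$ of $\hat M$. Each $\mu^u$ is written as a mixture of at most $|\mathcal X|$ classes of $\hat M$, which we call the *used* classes. With $\hat J=\hat g(\hat\lambda)$, we require:

- (P1) every used class has $\hat f_{\hat\lambda}(v)\ge\hat J-\varepsilon^2$;
- (P2) the slacks $z^u=u-\hat c(\mu^u)$ satisfy $z^u\ge0$ and $\hat\lambda\cdot z^u=0$.

To compute a plan, take a multiplier of $\hat M$ and set its coordinates smaller than $\varepsilon$ to zero. This gives $\hat\lambda$. Let $\mu^u$ solve (1) for $\hat M$ with right-hand side $u$ in place of $0$. The attempt fails if one of these programs is infeasible or the result is not a plan.

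**Designs.** For $\nu\in\mathbb R_+^{\mathcal X}$, let
$$\mathcal B(\nu)=\Big\{M':\ \sum_x\nu(x)\,\mathrm{KL}(\hat P_x\|P'_x)\le1+\varepsilon\Big\}.$$
The design $\nu$ is *admissible* if:

- (D1) $\nu$ is invariant for $\hat M$, $\min_x\nu(x)\ge\varepsilon$, and $|\nu|\le\varepsilon^{-7}$;
- (D2) $\nu(x)\ge\varepsilon^{-6}$ for every pair $x$ in a used class;
- (D3) $g'(\hat\lambda)\le\hat J+\varepsilon^2$ for all $M'\in\mathcal B(\nu)$.

The algorithm chooses an admissible design whose estimated cost $\sum_x\nu(x)(\hat J-\hat f_{\hat\lambda}(x))$ is within $\varepsilon$ of the infimum.

**The test.** For $\lceil L|\nu|\rceil$ steps, play action $a$ in state $s$ with probability proportional to $\nu(s,a)$. Let $N(x,y)$ count the plays of $x$ with outcome $y$ during these steps. The test passes if
$$|N(x,y)-L\nu(x)\hat P_x(y)|\le\varepsilon^9L\nu(x)\hat P_x(y)\qquad\text{for all }x,y.$$

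**Steering.** We maintain the vector
$$Z=(\text{total cost since time }1)+(\text{slack booked so far})+2\varepsilon^{-10}\mathbf 1,$$
whose last term is a safety margin.

> **Algorithm: Steering**
>
> Let $n$ be the number of remaining steps. While $n>\varepsilon^{-10}$ and $\|Z\|_1\le\varepsilon n/2$, play the following *round*.
>
> 1. Set $n'=\lfloor\varepsilon n\rfloor$ and $\ell=n-n'$. Choose a probability vector $(\alpha_u)$ with $\sum_u\alpha_uu=-Z/\ell$.
> 2. Book the slack $\ell\sum_u\alpha_uz^u$. Write $\sum_u\alpha_u\mu^u$ as a mixture of the used classes, with weights $\beta_v$.
> 3. Split the next $\ell$ steps into one block per class, with lengths within $1$ of $\ell\beta_v$. In the block of $v$, play the action of $v$ in the states of $v$, and a uniformly random action elsewhere.
>
> When the loop ends, play arbitrarily.

The weights $\alpha_u$ exist because $\ell\ge n/2$ and the convex hull of $U$ is the $\ell_1$ ball of radius $\varepsilon$. Steering starts, if at all, by time $3L^2$.

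### Regret analysis.

An estimate $\hat M$ is *accurate* if $e^{-\varepsilon^{10}}P_x(y)\le\hat P_x(y)\le e^{\varepsilon^{10}}P_x(y)$ for all $x,y$. A plan is *sound* if:

- (S1) $\operatorname{supp}\hat P_x\subset\operatorname{supp}P_x$ and $\|\hat P_x-P_x\|_1\le2\varepsilon^3$ for every pair $x$ in a used class;
- (S2) $g(\hat\lambda)\le\hat J+\varepsilon^2$.

The full proofs of Lemmas 4–8 are in Appendix B. We begin with the quality of the estimates.

**Lemma 4.** *Let $M$ satisfy Assumption 1.*

*(a) The estimate from $n\ge\varepsilon^{-21}$ uniformly random steps is accurate with probability $1-e^{-\Omega(n\varepsilon^{20})}$.*

*(b) Every plan for an accurate estimate is sound.*

*(c) If $M$ is regular and $\hat M$ is accurate, a plan is found, and $\|\hat\lambda-\lambda^*\|_\infty+|\hat J-J|=O(\varepsilon^{10})$.*

The next lemma turns approximate optimality into exact optimality. This is needed because the used classes will be played for a time linear in $T$.

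**Lemma 5.** *Let $M$ satisfy Assumption 1 and suppose that some plan is sound. Then $M$ is regular. Every used class is a tight class of $M$ and satisfies $\|\hat c(v)-c(v)\|_1=O(\varepsilon^3)$. Finally, $\lambda^*\cdot z^u=0$ for all $u\in U$.*

*Sketch of proof.* The measures $\mu^u$ show that $g$ grows at rate $\varepsilon$ away from $\hat\lambda$, up to an error $O(\varepsilon^2)$. By (S2), every multiplier is then within $O(\varepsilon)$ of $\hat\lambda$. So the used classes are $O(\varepsilon)$-tight, and $M$ has finitely many classes. ∎

The test certifies soundness at confidence $1-o(1/T)$, even when the estimate is poor.

**Lemma 6.** *Let $M$ satisfy Assumption 1. Condition on Step-Estimate, and let $\nu$ be admissible.*

*(a) If the plan is not sound, the test passes with probability at most $e^{-\varepsilon L/2}/T$.*

*(b) If $\hat M$ is accurate, the test passes with probability $1-e^{-\Omega(1/\varepsilon)}$.*

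We next show that verification costs no more than (6).

**Lemma 7.** *Let $M$ be regular. Uniformly over accurate estimates, an admissible design exists, and the chosen one satisfies $\sum_x\nu(x)\Delta(x)\le K(M)+o(1)$.*

*Sketch of proof.* Take a nearly optimal solution of (6) and add a large multiple of the tight classes, which costs nothing. Every model in $\mathcal B(\nu)$ is then close to one that agrees with $M$ on $\mathcal X^*$ and is too near $M$ to be an alternative. ∎

It remains to bound the cost of steering.

**Lemma 8.** *Suppose that steering starts by time $3\sqrt T$ with a sound plan, in a regular model. Conditionally on the past:*

- *the expected sum of $\Delta(x_t)$ during steering is $O(L/\ln L)$;*
- *$-\lambda^*\cdot\mathbb EC_T\le O(L^{1/5})$;*
- *$\mathbb E\|(C_T)_+\|_1$ and $\mathbb P[C_T\not\le0]$ are at most $e^{-\Omega(1/\varepsilon)}$.*

*Sketch of proof.* A round cancels $Z$ up to an estimation error $O(\varepsilon^3n)$ and some noise, while the next round can absorb an error of order $\varepsilon^2n$. There are $O(L/\ln L)$ rounds, each with bounded expected travel cost. ∎

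We can now state the main result.

**Theorem 1.** *On every regular model, Verify-and-Steer satisfies*
$$\mathrm{Reg}_T\le(K(M)+o(1))\ln T,\qquad \mathrm{Viol}_T+\mathbb P[C_T\not\le0]\le\exp\!\big(-\Omega((\ln T)^{1/50})\big).$$

*Proof.* Let $\mathcal G$ be the event that steering starts with a sound plan. If $\mathcal G$ fails, then either an unsound plan passed the test or Step-Retry produced an inaccurate estimate. Lemmas 4 and 6(a) give
$$\mathbb P[\mathcal G^c]\le e^{-\varepsilon L/2}/T+e^{-\Omega(L^2\varepsilon^{20})}\le e^{-\Omega(1/\varepsilon)}/T.\tag{8}$$
Hence $\mathcal G^c$ contributes at most $e^{-\Omega(1/\varepsilon)}$ to every quantity that we bound. The claim on the violation now follows from Lemma 8.

Let $\mathcal E$ be the event that the first estimate is accurate and the test passes. By Lemmas 4, 6(b) and 7, $\mathbb P[\mathcal E^c]\le e^{-\Omega(1/\varepsilon)}$. On $\mathcal E$, the sum of $\Delta(x_t)$ before steering is at most
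$$O(\varepsilon^{-21})+(1+\varepsilon^9)L\sum_x\nu(x)\Delta(x)\le(K(M)+o(1))L .$$
On $\mathcal G\setminus\mathcal E$ this sum is $O(L^2)$, which contributes $o(1)$ in expectation. Lemma 8 bounds the remaining terms of (7) by $o(L)$. ∎

## 5. A polynomial-time variant.

Only the choice of the design is computationally difficult. Programs such as (6) are hard in general even without constraints [3]. We therefore replace (D3) by a sufficient linear condition.

### Specification of the algorithm.

Let $\phi$ be the piecewise linear interpolation of $z\mapsto z^{-1/2}$ at the integers $1,\dots,\varepsilon^{-7}$. It is convex, and $z^{-1/2}\le\phi(z)\le\lfloor z\rfloor^{-1/2}$.

For each $k\in\{1,\dots,1/\varepsilon\}$, minimize the estimated cost over $\nu\ge\mathbf 1$ and $\tilde h\in[0,k]^{\mathcal S}$, subject to (D1), (D2) and
$$(R_{\hat\lambda}+k)\,\phi(\nu(x))\le\hat J+\varepsilon^2+\tilde h(s)-\hat f_{\hat\lambda}(x)-\hat p_x\tilde h\qquad\text{for all }x=(s,a).\tag{9}$$
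Each of these problems is a linear program. Use the cheapest solution found as the design.

### Regret analysis.

**Theorem 2.** *Apart from the default algorithm, this variant only requires arithmetic and linear programs of size polynomial in $|\mathcal X|,|\mathcal W|,m$ and $\ln T$. On every regular model it satisfies the violation bound of Theorem 1, and*
$$\limsup_{T\to\infty}\frac{\mathrm{Reg}_T}{\ln T}\le576\,D^3R_{\lambda^*}^3\sum_{x\notin\mathcal X^*}\frac1{\Delta(x)^2}.$$

*Proof.* We first check (D3). If $M'\in\mathcal B(\nu)$, Pinsker's inequality bounds the total variation distance between $\hat P_x$ and $P'_x$ by $\nu(x)^{-1/2}$. The function $(s',r,c)\mapsto r-\hat\lambda\cdot c+\tilde h(s')$ has span at most $R_{\hat\lambda}+k$. So (9) gives $f'_{\hat\lambda}(x)+p'_x\tilde h\le\hat J+\varepsilon^2+\tilde h(s)$ for all $x$, which implies (D3). The proof of Theorem 1 therefore applies once we exhibit a cheap feasible point for every accurate $\hat M$.

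Put $R=R_{\lambda^*}$ and $\sigma=3DR$. Let $\nu^x$ record the expected numbers of plays in an excursion that plays $x$ and then returns to its state as fast as possible. This measure is invariant, $\nu^x(x)\ge1$ and $|\nu^x|\le D$. Thus $\sum_{x'}\nu^x(x')\Delta(x')\le DR$. Let $\nu^*$ be an invariant measure supported on $\mathcal X^*$ with $\nu^*\ge1$ there, and set
$$\tilde\nu=2\varepsilon^{-6}\nu^*+\sum_{x\notin\mathcal X^*}64\,(\sigma/\Delta(x))^2\,\nu^x .$$

Let $\nu$ be the invariant measure of $\hat M$ with the same mass and the same induced policy as $\tilde\nu$. By Lemma 2(a), $\nu=(1+O(\varepsilon^{10}))\tilde\nu$ coordinatewise. Since $\Delta\le\sigma$ and the used classes are tight, $\nu\ge\mathbf 1$, (D1) and (D2) hold.

Take $\tilde h=h-\min h$ and $k=\max(1,\lceil\mathrm{sp}(h)\rceil)$, so that $R_{\hat\lambda}+k\le\sigma$. The right-hand side of (9) is $\Delta(x)+\varepsilon^2+O(\varepsilon^{10})$. The left-hand side is $O(\varepsilon^3)$ on $\mathcal X^*$ and at most $\Delta(x)/4$ elsewhere. So the point is feasible.

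Finally, $\sum_x\tilde\nu(x)\Delta(x)\le576D^3R^3\sum_{x\notin\mathcal X^*}\Delta(x)^{-2}$. By (12) in Appendix B, estimated and true costs differ by $O(\varepsilon^3)$. ∎

## 6. Lower bounds.

### A unique multiplier.

An algorithm, which may depend on $T$, is *consistent* if $(\mathrm{Reg}_T)_++\mathrm{Viol}_T=o(T^a)$ for every $a>0$ on every regular model. Both of our algorithms are consistent.

**Theorem 3.** *Suppose that $\mathcal W$ is not contained in a hyperplane. On every regular model, every consistent algorithm satisfies*
$$\liminf_{T\to\infty}\frac{\mathrm{Reg}_T+\|\lambda^*\|_\infty\mathrm{Viol}_T}{\ln T}\ge K(M).$$
*In particular, Theorem 1 is optimal among consistent algorithms with $\mathrm{Viol}_T=o(\ln T)$.*

*Sketch of proof.* By (5), every alternative has a strictly larger constrained value than $M$, so the learner must rule it out. Consistency applies only to regular alternatives, but these approximate all the others. The full proof is in Appendix C. ∎

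### Several multipliers.

**Theorem 4.** *Let $M$ satisfy Assumption 1 and have two multipliers $\lambda\ne\lambda'$, with solutions $h,h'$ of (2).*

*(a) Suppose that $(\lambda-\lambda')\cdot c_t-(h-h')(s_{t+1})$ has positive variance under every $P_x$. Then every algorithm, even one that knows $M$, satisfies*
$$\mathrm{Reg}_T+\max(\|\lambda\|_\infty,\|\lambda'\|_\infty)\,\mathrm{Viol}_T=\Omega(\sqrt T).$$

*(b) With probability $1-o(1/T)$, Verify-and-Steer starts its default algorithm by time $3L^2$.*

The condition in (a) is automatic when every $P_x$ has full support and $\mathcal W$ is not contained in a hyperplane. On such models, Assumption 2 is therefore necessary and sufficient for logarithmic regret and violation. By (b), the guarantees of any default algorithm, such as those of [6, 21], are preserved on non-regular models up to an additive $O(\ln^2T)$.

*Proof.* (a) Write the left-hand side of (4), for the two multipliers, as $G=A-\Xi_T+O(1)$ and $G'=A'-\Xi'_T+O(1)$, where $A,A'\ge0$. The quantity to be bounded is at least
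$$\mathbb E\max(G,G')=\tfrac12\mathbb E(G+G')+\tfrac12\mathbb E|G-G'|\ge\tfrac12\mathbb E|\Xi_T-\Xi'_T|-O(1).$$
The martingale $\Xi-\Xi'$ has bounded increments, and their conditional variances are bounded away from zero. Its second moment at time $T$ is therefore $\Omega(T)$ and its fourth moment is $O(T^2)$. Hölder's inequality gives $\mathbb E|\Xi_T-\Xi'_T|=\Omega(\sqrt T)$.

(b) By Lemma 5, no plan is sound. So steering starts only if an unsound plan passes the test or Step-Retry is inaccurate. These events are bounded as in (8). ∎

### An unknown horizon.

**Proposition 1.** *There is a regular model on which every policy that does not depend on the horizon has $\max_{t\le T}(\mathrm{Reg}_t+\mathrm{Viol}_t)=\Omega(\sqrt T)$.*

*Proof.* Take two states, one constraint and deterministic outcomes. Staying in the first state gives $(r,c)=(1,1)$, staying in the second gives $(0,-1)$, and switching gives $(0,0)$. Then $g(\lambda)=\max(1-\lambda,\lambda)$, so $\lambda^*=J=1/2$. If $k_t$ counts the switches, then
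$$\mathrm{Reg}_t+\mathrm{Viol}_t=\tfrac12\,\mathbb E\,(k_t+|C_t|).$$
During a run of $\ell$ stays, $C_t$ takes $\ell$ consecutive integer values, whose absolute values sum to at least $(\ell^2-1)/4$. There are at most $k_T+1$ runs, of total length $T-k_T$. Distinguishing the cases $k_T>\sqrt T$ and $k_T\le\sqrt T$, we find that on every path
$$k_T+\frac1T\sum_{t\le T}|C_t|\ge\big(\tfrac14-o(1)\big)\sqrt T.$$
Take expectations. ∎

## 7. Concluding remark.

When the multiplier is unique, learning a communicating CMDP costs, to first order, exactly as much as exploring its Lagrangian process. Two questions remain. We have not classified the models with several multipliers in which some pairs are free of noise. It would also be useful to have finite-time logarithmic bounds with a moderate burn-in.

## Appendix A. Extensions.

**General bounded signals.** Suppose that the signals have arbitrary laws on $[0,1]\times[-1,1]^m$. When forming estimates and running the test, replace each signal by an unbiased random rounding to $\{0,1\}\times\{-1,1\}^m$. Keep the true costs in $Z$. The rounded model has the same means and transitions, and the proof of Lemma 8 uses only these and boundedness. Hence the regret and violation bounds of Theorem 2 still hold.

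**Weakly communicating models.** Suppose that $M$ has a closed communicating set $\mathcal S_0$, that all other states are transient under every policy, and that the restriction to $\mathcal S_0$ is regular. Fix integers $\omega_T\le\sqrt T$ with $\omega_T/\ln T\to\infty$.

Play uniformly for $2\omega_T$ steps. With probability $1-e^{-\Omega(\omega_T)}\ge1-T^{-2}$, the states seen in the second half are exactly $\mathcal S_0$. Run the algorithm on these states, counting the initial costs in $Z$. Occupation measures are supported on $\mathcal S_0$, so $J$ is unchanged. The regret is $O(\omega_T)$ and the violation tends to zero.

**Hard budgets.** Suppose that $c_t=d_t-b$, with $d_t\in[0,1]^m$ and $b\in(0,1]^m$, and that play stops once $\sum_td_t$ exceeds $Tb$ in some coordinate. At the start of a round with $n$ steps remaining, the consumption is at most $(T-n)b+(\varepsilon n/2)\mathbf 1\le Tb$.

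On $\mathcal G$, play can therefore stop only if some round fails, in the sense of Appendix B.5, and then at most $n$ rewards are lost. By (8) and (13), the expected loss is $o(1)$. The regret bounds of Theorems 1 and 2 thus hold for the stopped process.

## Appendix B. Proofs for Section 4.

### B.1. Proof of Lemma 4.

(a) Uniform play gives a fixed irreducible chain. Apply Lemma 2(b) to the indicator of each $(x,y)$ with $P_x(y)>0$, taking $\zeta$ to be a small constant times $n\varepsilon^{10}$. Outcomes with $P_x(y)=0$ are never observed.

(b) An accurate $\hat M$ has the same classes as $M$. By Lemma 2(a), their mean rewards and costs differ by $O(\varepsilon^{10})$. Thus
$$|\hat g(\lambda)-g(\lambda)|=O(\varepsilon^{10})(1+\|\lambda\|_\infty).\tag{10}$$
This gives (S2), because $\|\hat\lambda\|_\infty\le1/\varepsilon$. Property (S1) is immediate.

(c) For $u\in U\cup\{0\}$, the dual of the program with right-hand side $u$ minimizes $\hat g(\lambda)+\lambda\cdot u$ over $\lambda\ge0$. By (5) and (10),
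$$\hat g(\lambda)+\lambda\cdot u\ge\hat g(\lambda^*)+\lambda^*\cdot u+\tfrac\rho2\|\lambda-\lambda^*\|_\infty-O(\varepsilon^{10}).$$
So the dual has a minimizer $\lambda^u$, the primal is feasible, and every dual minimizer is within $O(\varepsilon^{10})$ of $\lambda^*$.

It follows that $\|\hat\lambda-\lambda^*\|_\infty$ and $|\hat J-J|$ are $O(\varepsilon^{10})$, and that $\operatorname{supp}\hat\lambda=\operatorname{supp}\lambda^*\subset\operatorname{supp}\lambda^u$. Complementary slackness gives (P2). It also shows that every class in $\mu^u$ maximizes $\hat f_{\lambda^u}$. Since $\|\lambda^u-\hat\lambda\|_\infty=O(\varepsilon^{10})$, this gives (P1). ∎

### B.2. Proof of Lemma 5.

The positive probabilities of $M$ are bounded below. So (S1) implies that, on the used classes, $\hat P_x$ and $P_x$ have the same support and agree up to factors $1+O(\varepsilon^3)$. The used classes are therefore classes of $M$. By Lemma 2(a), their mean rewards and costs are estimated within $O(\varepsilon^3)$.

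Fix a multiplier $\lambda$ of $M$, and choose $u\in U$ with $-(\lambda-\hat\lambda)\cdot u=\varepsilon\|\lambda-\hat\lambda\|_\infty$. By (P1) and (P2),
$$\hat f_\lambda(\mu^u)=\hat f_{\hat\lambda}(\mu^u)-(\lambda-\hat\lambda)\cdot(u-z^u)\ge\hat J-\varepsilon^2+\varepsilon\|\lambda-\hat\lambda\|_\infty .$$
On the other hand, $\hat f_\lambda(\mu^u)\le g(\lambda)+O(\varepsilon^3)=J+O(\varepsilon^3)$, and (S2) gives $J\le g(\hat\lambda)\le\hat J+\varepsilon^2$. Hence $\|\lambda-\hat\lambda\|_\infty\le3\varepsilon$.

For large $T$, this cannot hold for two fixed distinct multipliers. So $M$ is regular and $\hat\lambda=\lambda^*+O(\varepsilon)$.

Every used class now has $f_{\lambda^*}(v)\ge\hat J-O(\varepsilon)\ge J-O(\varepsilon)$. Since $M$ has finitely many classes, it is tight. Finally, $\operatorname{supp}\lambda^*\subset\operatorname{supp}\hat\lambda$, so (P2) gives $\lambda^*\cdot z^u=0$. ∎

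### B.3. Proof of Lemma 6.

(a) If $M\in\mathcal B(\nu)$, then (D2) and Pinsker's inequality give (S1), and (D3) gives (S2). So an unsound plan has $M\notin\mathcal B(\nu)$.

If $\hat P_x(y)>0=P_x(y)$ for some $(x,y)$, the test almost surely fails. Otherwise, let $\Lambda=\prod_t\hat P_{x_t}(y_t)/P_{x_t}(y_t)$, where the product runs over the steps of the test. Then $\mathbb E\Lambda\le1$. Both $\ln(1/P_x(y))$ and $\ln(1/\hat P_x(y))$ are nonnegative, so when the test passes,
$$\begin{aligned}\frac{\ln\Lambda}L&\ge(1-\varepsilon^9)\sum_x\nu(x)\,\mathrm{KL}(\hat P_x\|P_x)-2\varepsilon^9\sum_x\nu(x)\,\mathrm{Ent}(\hat P_x)\\&\ge(1-\varepsilon^9)(1+\varepsilon)-2\varepsilon^2\ln|\mathcal Y|\ \ge\ 1+\varepsilon/2 .\end{aligned}$$
Markov's inequality gives the claim.

(b) The test policy is irreducible in both $M$ and $\hat M$. In $\hat M$, its occupation measure is $\nu/|\nu|$. By Lemma 2(a), its occupation measure in $M$ is $\mu=(1+O(\varepsilon^{10}))\nu/|\nu|$. In particular, $\min_x\mu(x)=\Omega(\varepsilon^8)$.

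Let $x=(s,a)$ and $p_x(s')>0$. By Kac's formula, the mean time between two transitions from $s$ to $s'$ is at most $1/(\mu(x)p_x(s'))$. This also bounds the expected time from $s$ to $s'$. Chaining at most $|\mathcal S|$ such transitions shows that Lemma 2(b) applies with $H=O(\varepsilon^{-8})$.

Let $n=\lceil L|\nu|\rceil=O(L\varepsilon^{-7})$. When $P_x(y)>0$,
$$n\mu(x)P_x(y)=(1+O(\varepsilon^{10}))\,L\nu(x)\hat P_x(y),\qquad L\nu(x)\hat P_x(y)=\Omega(L\varepsilon).$$
So the test can fail only if some count deviates from $n\mu(x)P_x(y)$ by $\Omega(L\varepsilon^{10})$. Since $H=o(L\varepsilon^{10})$, this has probability at most
$$\exp\big(-\Omega(L^2\varepsilon^{20}/(nH^2))\big)=e^{-\Omega(L\varepsilon^{43})}\le e^{-\Omega(1/\varepsilon)}.\qquad∎$$

### B.4. Proof of Lemma 7.

Fix $\delta\in(0,1)$. In this proof, $O_\delta$ hides constants that may also depend on $\delta$. We use three invariant measures of $M$:

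- $\nu^\circ$, feasible for (6), with cost at most $K(M)+\delta$;
- $\nu^+\ge\mathbf 1$, a multiple of the occupation measure of uniform play;
- $\nu^*$, a combination of the tight classes, with $\nu^*\ge1$ on $\mathcal X^*$.

Set
$$\tilde\nu=(1+\delta)\nu^\circ+\delta\nu^++2\varepsilon^{-6}\nu^* .$$
Let $\nu$ be the invariant measure of $\hat M$ with the same mass and the same induced policy as $\tilde\nu$. By Lemma 2(a), $\nu=(1+O(\varepsilon^{10}))\tilde\nu$ coordinatewise. Thus (D1) holds for large $T$. So does (D2), because the used classes are tight by Lemmas 4(b) and 5.

To prove (D3), let $M'\in\mathcal B(\nu)$. We have $\tilde\nu(x)P_x(y)=(1+O(\varepsilon^{10}))\nu(x)\hat P_x(y)$ and $\mathrm{Ent}(\hat P_x)=\mathrm{Ent}(P_x)+O(\varepsilon^{10})$. Writing each divergence as a cross-entropy minus an entropy gives
$$\sum_x\tilde\nu(x)\,\mathrm{KL}(P_x\|P'_x)\le1+\varepsilon+O(\varepsilon^{10}|\tilde\nu|)\le1+2\varepsilon.\tag{11}$$
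This has three consequences.

1. For every $x$, $\mathrm{KL}(P_x\|P'_x)\le2/\delta$. Hence $P_x(y)\ln(1/P'_x(y))\le2/\delta+\ln|\mathcal Y|$. So there is $q>0$, depending only on $M$ and $\delta$, such that $\min(P_x(y),P'_x(y))\ge q$ whenever $P_x(y)>0$.
2. For $x\in\mathcal X^*$, $\mathrm{KL}(P_x\|P'_x)\le\varepsilon^6$, so $\|P_x-P'_x\|_1\le2\varepsilon^3$.
3. $\sum_x\nu^\circ(x)\,\mathrm{KL}(P_x\|P'_x)\le(1+2\varepsilon)/(1+\delta)<1$.

Let $M''$ equal $M$ on $\mathcal X^*$ and $M'$ elsewhere. By item 1, $M\ll M''$, and the diameter of $M''$ is at most $|\mathcal S|q^{-|\mathcal S|}$. By item 3 and the feasibility of $\nu^\circ$, $M''\notin\mathrm{Alt}(M)$. Therefore $g''(\lambda^*)\le J$.

Applying (3) to $M''$ and using item 2, we obtain $g'(\lambda^*)\le J+O_\delta(\varepsilon^3)$. Lemma 4(c) then gives $g'(\hat\lambda)\le\hat J+O_\delta(\varepsilon^3)\le\hat J+\varepsilon^2$. Hence $\nu$ is admissible. Its true cost $\sum_x\nu(x)\Delta(x)$ is at most $K(M)+O(\delta)+o(1)$.

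Finally, every admissible design $\nu$ is invariant for $\hat M$ and has mass at most $\varepsilon^{-7}$. By Lemma 4(c),
$$\begin{aligned}\sum_x\nu(x)\big(\hat J-\hat f_{\hat\lambda}(x)\big)&=\sum_{x=(s,a)}\nu(x)\big(\hat J+h(s)-\hat f_{\hat\lambda}(x)-\hat p_xh\big)\\&=\sum_x\nu(x)\Delta(x)+O(\varepsilon^3).\end{aligned}\tag{12}$$
So the chosen design also has true cost at most $K(M)+O(\delta)+o(1)$. Since $\delta$ is arbitrary, the lemma follows. ∎

### B.5. Proof of Lemma 8.

When steering starts, $\|Z\|_1=O(\sqrt T)$, so the first round is played. Say that a round *fails* if $\|Z\|_1>\varepsilon n'/2$ at its end. No round follows a failed one. The successive values of $n$ are determined by the starting time, and there are at most $1+L/\ln(1/\varepsilon)=O(L/\ln L)$ of them.

By Lemma 5, every used class is a tight class of $M$. Since $M$ is communicating and has finitely many classes, every block policy satisfies Lemma 2(b) with $H=O(1)$. A block plays only pairs with $\Delta=0$ once it has reached its class. There are at most $2m|\mathcal X|$ blocks per round, so the expected sum of $\Delta(x_t)$ over all rounds is $O(L/\ln L)$.

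**Probability of failure.** By the definition of $z^u$ and the choice of $\alpha$,
$$\ell\sum_v\beta_v\hat c(v)+\ell\sum_u\alpha_uz^u=-Z .$$
So the value of $Z$ at the end of the round is the realized cost of the round minus $\ell\sum_v\beta_v\hat c(v)$. By Lemma 5, this is $O(\varepsilon^3n)+O(1)$ plus the deviations of the block costs from their stationary means.

We have $\varepsilon n'/2\ge\varepsilon^2n/4$ and $n>\varepsilon^{-10}$. Failure therefore requires a deviation of $\Omega(\varepsilon^2n)$ in some block. By Lemma 2(b), this has probability $e^{-\Omega(\varepsilon^4n)}\le e^{-\Omega(n^{3/5})}$. Consequently,
$$\sum_{\text{rounds}}n\,\mathbb P[\text{the round is played and fails}]\le\sum_{n>\varepsilon^{-10}}n\,e^{-\Omega(n^{3/5})}\le e^{-\Omega(1/\varepsilon)}.\tag{13}$$

**The final cost.** The booked slack is nonnegative, and it is orthogonal to $\lambda^*$ by Lemma 5. If $Z_T$ is the final value of $Z$, then
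$$C_T\le Z_T-2\varepsilon^{-10}\mathbf 1,\qquad-\lambda^*\cdot C_T=-\lambda^*\cdot Z_T+2\varepsilon^{-10}\|\lambda^*\|_1 .$$

Suppose that no round fails. The loop then ends with at most $\varepsilon^{-10}$ steps remaining and with $\|Z\|_1\le\varepsilon^{-10}$. Hence $\|Z_T\|_\infty\le2\varepsilon^{-10}$ and $C_T\le0$. Both $-\lambda^*\cdot C_T$ and the sum of the remaining gaps are $O(\varepsilon^{-10})=O(L^{1/5})$.

Suppose instead that the round starting with $n$ steps remaining fails. Since $\|z^u\|_\infty\le2$, we have $\|Z_T\|_\infty\le4n$. The violation, $-\lambda^*\cdot C_T$ and the sum of the remaining gaps are then all $O(n)$. By (13), these events contribute at most $e^{-\Omega(1/\varepsilon)}$ in expectation. ∎

## Appendix C. Proof of Theorem 3.

Let $N_T(x)$ count the plays of $x$, and let $N=\sum_{x\notin\mathcal X^*}N_T(x)$. By (7),
$$\mathrm{Reg}_T+\|\lambda^*\|_\infty\mathrm{Viol}_T\ge\sum_x\Delta(x)\,\mathbb EN_T(x)-O(1).\tag{14}$$
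Consistency and Lemma 3 give $\mathbb EN=o(T)$.

**Fact 1.** *Every $M''\in\mathrm{Alt}(M)$ satisfies Assumption 1 and has $J''>J$.*

*Proof.* The model is communicating because $M\ll M''$. The tight classes of $M$ are classes of $M''$ with the same means. So (5) gives $g''(\lambda)\ge J+\rho\|\lambda-\lambda^*\|_\infty$, and $g''$ attains its minimum. In particular, $M''$ is feasible. Since also $g''(\lambda^*)>J$, the minimum exceeds $J$. ∎

**Fact 2.** *If $M''\in\mathrm{Alt}(M)$ is regular, then $\sum_x\mathbb EN_T(x)\,\mathrm{KL}(P_x\|P''_x)\ge(1-o(1))\ln T$.*

*Proof.* Run the algorithm in $M''$, whose multiplier is $\lambda''$. Let $\theta=\max(\|\lambda^*\|_\infty,\|\lambda''\|_\infty)$ and
$$V=TJ''-\sum_tr_t+\theta\|(C_T)_+\|_1 .$$
By (4) for $M''$, the variable $V^+=V+\Xi''_T+\mathrm{sp}(h'')$ is nonnegative. By consistency, $\mathbb E''V^+=o(T^a)$ for every $a>0$.

We also telescope (2) in $M''$ using $J$, $\lambda^*$ and $h$. The resulting gaps vanish on $\mathcal X^*$ and are bounded elsewhere. Hence, for a martingale $\tilde\Xi$ with bounded increments,
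$$V\ge TJ''-\sum_t(r_t-\lambda^*\cdot c_t)\ge T(J''-J)-O(N+1)-|\tilde\Xi_T| .$$

Fix a small $\gamma>0$. By Azuma's inequality, both martingales are at most $\gamma T$ in absolute value, except with probability $e^{-\Omega(T)}$. Outside this exceptional event, $N\le\gamma T$ implies $V^+\ge T(J''-J)/2$. Markov's inequality gives $\mathbb P''[N\le\gamma T]=o(T^{a-1})$, whereas $\mathbb P[N\le\gamma T]\to1$.

The change-of-measure inequality [11] states that, for every event $E$ determined by the first $T$ steps,
$$\sum_x\mathbb EN_T(x)\,\mathrm{KL}(P_x\|P''_x)\ge\mathbb P[E]\ln\frac1{\mathbb P''[E]}-\ln2 .$$
Take $E=\{N\le\gamma T\}$ and let $a\to0$. ∎

**Fact 3.** *For every $M'\in\mathrm{Alt}(M)$ and all small $\delta>0$, there is a regular $M''\in\mathrm{Alt}(M)$ with $P''_x\ge(1-\delta)P'_x$ for all $x$.*

*Proof.* The convex hull of $\mathcal W$ has an interior point. So there are laws $Q^z$ on $\mathcal W$ with a common mean reward and with mean cost $z$, for all $z$ in an open subset of $\mathbb R^m$. For $x\notin\mathcal X^*$, put
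$$P''_x=(1-\delta)P'_x+\delta\,(p'_x\otimes Q^z),$$
and leave the other pairs unchanged. The transitions are those of $M'$. For small $\delta$, we have $M''\in\mathrm{Alt}(M)$ for every $z$. A class $v$ has cost $c^0(v)+\delta w_vz$, where $w_v=\mu_v(\mathcal X\setminus\mathcal X^*)$ and $c^0(v)$ does not depend on $z$.

Write (1) for $M''$ in standard form, with class weights $\beta_v\ge0$ and slacks $\xi\in\mathbb R^m_+$:
$$\sum_v\beta_v=1,\qquad\sum_v\beta_v\big(c^0(v)+\delta w_vz\big)+\xi=0 .$$
These $m+1$ equations are independent. Consider an optimal basic solution. It has $\sum_v\beta_vw_v>0$, because otherwise it would be feasible for $M$ with value $J''>J$.

If the multiplier of $M''$ is not unique, this solution is degenerate, so it has at most $m$ positive variables. Moreover,
$$\delta z=-\frac{\sum_v\beta_vc^0(v)+\xi}{\sum_v\beta_vw_v}.$$
For a fixed set of at most $m$ variables, the normalized coefficients lie in an affine space of dimension at most $m-1$, and hence so does $z$. There are finitely many such sets. Any $z$ outside the corresponding affine spaces makes $M''$ regular. ∎

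We now conclude. Let $\kappa=\liminf_T\sum_x\Delta(x)\,\mathbb EN_T(x)/\ln T$, which we may assume finite. Since $\Delta>0$ outside $\mathcal X^*$, there is a subsequence realizing $\kappa$ along which the restriction of $\mathbb EN_T/\ln T$ to $\mathcal X\setminus\mathcal X^*$ converges to some $\nu^\circ$.

Define the linear map $(\partial\nu)(s)=\sum_a\nu(s,a)-\sum_x\nu(x)p_x(s)$. Every algorithm has $\|\partial\,\mathbb EN_T\|_\infty\le1$. Hence $-\partial\nu^\circ$ is a limit of points of the cone $\partial(\mathbb R_+^{\mathcal X^*})$. This cone is finitely generated and therefore closed. So we can add to $\nu^\circ$ a measure on $\mathcal X^*$ to obtain an invariant measure $\nu$, which has cost $\kappa$.

By Fact 2, $\nu$ satisfies the constraint of (6) for every regular alternative. By Fact 3, every $M'\in\mathrm{Alt}(M)$ then satisfies
$$\sum_x\nu(x)\,\mathrm{KL}(P_x\|P'_x)\ge1-|\nu|\ln\frac1{1-\delta}$$
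for all small $\delta$. Thus $\nu$ is feasible for (6), and $\kappa\ge K(M)$. Together with (14), this proves the theorem. ∎
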